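\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\renewcommand{\setminus}{{\smallsetminus}}
\newcommand{\bdy}{\partial}
\newcommand{\area}{{\mathrm{area}}}
\newcommand{\vol}{{\mathrm{vol}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Embedded balls, systoles, and Heegaard genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachman, Cooper, and White showed that the Heegaard genus of a closed
hyperbolic $3$--manifold is at least a constant times $e^r$, where $r$ is the
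radius of any embedded ball. We prove that this estimate is sharp up to a
factor of $\pi/2$, in every genus. Thus the supremal radius of a ball in a
manifold of genus $g$ is $\log g + O(1)$. The analogous statement holds for
the bridge number of hyperbolic knots. By contrast, when every point is the
center of an embedded ball of radius $r$, we show that the exponent doubles: a
manifold of genus $g$ and systole $s$ satisfies $\sinh(s)/s \leq 2g-1$.
\end{abstract}

\maketitle

\section{Introduction}

In 2004, Bachman, Cooper, and White proved that a large embedded ball forces a
negatively curved $3$--manifold to have large Heegaard genus \cite{bcw}. If $M$
is closed and orientable, has sectional curvatures at most $-1$, and contains
an embedded ball of radius $r$, their theorem says that every Heegaard surface
of $M$ has genus $g \geq \frac12 \cosh r$. They also showed that an announced
result of Pitts and Rubinstein would strengthen this to
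\begin{equation}\label{eq:bcw}
\cosh r \: \leq \: 2g-1 .
\end{equation}
The required facts about minimal surfaces are now available, through work
culminating in a theorem of Ketover \cite{ketover}. Taking $r$ to be half the
systole $s$ (the length of the shortest closed geodesic) gives
$s \leq 2 \log g + O(1)$.

This leaves open whether the rate $e^r$ is the right one. It is the growth
rate of the area of an equatorial disk, whereas the volume of the ball grows
like $e^{2r}$. The standard sources of large balls do not decide between the
two. In congruence covers, the Heegaard genus is comparable to the volume
\cite{lackenby:tau}, hence is at least a constant times $e^{2r}$. Purcell and
Souto found arbitrarily large balls in knot complements \cite{purcell-souto},
and Brock and Dunfield found them in homology spheres \cite{brock-dunfield},
but neither result estimates the genus in terms of the radius. We know of no
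earlier examples whose genus is comparable to $e^r$, and of no earlier
improvement to the exponent in the systole bound.

We answer the question of sharpness for both statements, and the two answers
are different. Let $\rho(g)$ be the supremum of the radii of embedded balls in
closed, orientable hyperbolic $3$--manifolds of Heegaard genus at most $g$.

\begin{theorem}\label{thm:main}
Let $g \geq 2$ be an integer.
\begin{enumerate}
\item\label{i:ball} For every $r>0$ with
$\cosh r < 1/\sin\big(\frac{\pi}{4g-2}\big)$, some closed, orientable
hyperbolic $3$--manifold with a genus $g$ Heegaard splitting contains an
embedded ball of radius $r$. Consequently,
$$ \frac{2}{\pi}\,(2g-1) \: < \: \cosh \rho(g) \: \leq \: 2g-1 .$$
\item\label{i:systole} Let $M$ be a closed, orientable Riemannian
$3$--manifold with sectional curvatures at most $-1$. If $M$ has a genus $g$
Heegaard splitting, then its systole $s$ satisfies
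$$ \frac{\sinh s}{s} \: \leq \: 2g-1 .$$
\end{enumerate}
\end{theorem}

Throughout, a manifold \emph{contains an embedded ball of radius $r$} if its
injectivity radius is at least $r$ at some point.

Part \eqref{i:ball} shows that $\rho(g) = \log g + O(1)$, and the difference
between the upper and lower bounds on $\rho(g)$ tends to
$\log(\pi/2) < 0.46$. We do not determine the optimal constant within this
window. Because the rank of the fundamental group is at most the genus, the
same examples show that an upper bound on $r$ in terms of rank, as
conjectured by McMullen (see \cite{bcw}), cannot grow more slowly than the
logarithm.

Part \eqref{i:systole} is stronger than \eqref{eq:bcw} for every value of $s$,
since $\sinh(s)/s > \cosh(s/2)$. It gives
$s \leq \log g + \log\log g + O(1)$, which halves the leading term. There are
congruence covers with $g \leq C e^{3s/2}$, by a theorem of Katz, Schaps, and
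Vishne \cite{ksv}. So the optimal exponent of $e^s$, which we do not determine,
lies between $1$ and $3/2$. The Heegaard genus of a hyperbolic manifold is at
most a constant times its volume \cite{kobayashi-rieck}. Hence any exponent
larger than $1$ would also improve the exponent in the elementary estimate
$\vol(M) \geq \pi(\sinh s - s)$, which comes from the volume of a single ball.

There is a version of part \eqref{i:ball} for knots. It makes the existence of
large balls in knot complements \cite{purcell-souto} quantitative, with the
optimal rate.

\begin{theorem}\label{thm:knots}
For $b \geq 3$, let $\rho_K(b)$ be the supremum of the radii of embedded balls
in the complements of hyperbolic knots in $S^3$ of bridge number at most $b$.
Then
$$ \frac{b}{\pi} \: < \: \frac{1}{\sin(\pi/b)} \: \leq \: \cosh \rho_K(b)
\: \leq \: 2b-1 .$$
\end{theorem}

The upper bounds in this paper compare the area of the surfaces in a sweepout
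with the area that the geometry forces one of them to have. This is the
strategy of \cite{bcw}, and we recall the necessary area estimate in Section
\ref{sec:sweepouts}. The examples show that the comparison is nearly efficient.
They are built with three tools.

First, we stack right-angled ideal antiprisms to form a link complement that
contains a wide tube. All components of the link lie on fibers of $F \times
S^1$, so long Dehn fillings produce surface bundles in which the tube survives.
This is done in Section \ref{sec:bundles}.

Second, in Section \ref{sec:capping}, we replace a bundle of fiber genus $g$ by
a manifold of Heegaard genus $g$. The device of approximating the bundle by
maximal cusps, gluing along totally geodesic pants, and Dehn filling is taken
from Brock and Dunfield \cite{brock-dunfield}.

Third, for knots, we use the description of fully augmented links by circle
packings, as Purcell and Souto did. In Section \ref{sec:knots}, we choose a
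packing whose symmetry controls both the ball and the bridge number.

The doubling of the exponent in part \eqref{i:systole} comes from the following
isoperimetric inequality, which may be useful elsewhere. Write
$$ v(R) \: = \: 4\pi \int_0^R \sinh^2 t \, dt \: = \: \pi (\sinh 2R - 2R) $$
for the volume of a ball of radius $R$ in $\HH^3$.

\begin{theorem}\label{thm:isoperimetric}
Let $M$ be a closed Riemannian $3$--manifold with sectional curvatures at most
$-1$, whose injectivity radius is at least $R>0$ at every point. Then every
smoothly bounded region $\Omega \subset M$ satisfies
$$ \area(\bdy \Omega) \: \geq \: \frac{4\, \vol(\Omega)}{R}
\left( 1 - \frac{\vol(\Omega)}{v(R)} \right). $$
\end{theorem}

The proof, in Section \ref{sec:isoperimetric}, uses Santal\'o's formula in the
manner of Croke \cite{croke}. It is a Riemannian counterpart of the Moore bound
for irregular graphs, due to Alon, Hoory, and Linial \cite{ahl}. Section
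\ref{sec:proofs} deduces Theorems \ref{thm:main} and \ref{thm:knots} from these
ingredients.

\section{Sweepouts and long Dehn fillings}\label{sec:sweepouts}

This section collects the known results that we use: an area bound for
sweepouts, and two properties of Dehn filling.

\begin{define}\label{def:sweepout}
Let $\Sigma$ be a Heegaard surface of a closed, orientable Riemannian
$3$--manifold $M$. Foliate the complement of spines of the two handlebodies by
surfaces $\Sigma_t$ parallel to $\Sigma$, for $t \in (0,1)$, whose areas tend
to $0$ as they collapse to the spines. A \emph{sweepout} is a family
$\psi_t(\Sigma_t)$, where $\psi_t$, for $t \in [0,1]$, is a smooth family of
diffeomorphisms isotopic to the identity. The \emph{width} of $\Sigma$ is
$$ W(\Sigma) \: = \: \inf_{\psi} \: \sup_t \: \area\big(\psi_t(\Sigma_t)\big). $$
\end{define}

The surfaces of a sweepout bound handlebodies $\Omega_t$. For any open set
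$U \subset M$, the volume of $\Omega_t \cap U$ varies continuously from $0$ to
$\vol(U)$.

We use the min--max theorem of Simon and Smith \cite{colding-delellis}, with
the genus bound that was conjectured by Pitts and Rubinstein and proved by
Ketover \cite{ketover}, following De Lellis and Pellandini
\cite{delellis-pellandini}.

\begin{theorem}\label{thm:minmax}
Suppose that $\Sigma$ has genus $g$ and $W(\Sigma)>0$. Then there are closed,
connected, embedded minimal surfaces $\Gamma_i \subset M$ and positive integers
$n_i$, with $n_i$ even when $\Gamma_i$ is non-orientable, such that
$W(\Sigma) = \sum n_i \, \area(\Gamma_i)$ and $\sum m_i \leq g$. Here
$m_i = n_i g_i$ if $\Gamma_i$ is orientable of genus $g_i$, and
$m_i = n_i (k_i-1)/2$ if $\Gamma_i$ is non-orientable with $k_i$ cross-caps.
\end{theorem}

\begin{lemma}\label{lemma:width}
If $M$ has sectional curvatures at most $-1$ and $\Sigma$ has genus $g \geq 2$,
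then $W(\Sigma) \leq 4\pi(g-1)$.
\end{lemma}

\begin{proof}
We may assume that $W(\Sigma) > 0$. By the Gauss equation, each $\Gamma_i$ has
curvature at most $-1$, so $\area(\Gamma_i) \leq -2\pi\chi(\Gamma_i)$. The
quantity $-2\pi n_i \chi(\Gamma_i)$ equals $4\pi(m_i - n_i)$ in the orientable
case and $4\pi(m_i - n_i/2)$ in the non-orientable case. In both cases it is at
most $4\pi(m_i-1)$. Now sum over $i$.
\end{proof}

If pointed hyperbolic manifolds converge geometrically, the injectivity radii
at their basepoints converge. Thus Thurston's hyperbolic Dehn surgery theorem
\cite{thurston:notes} has the following consequence.

\begin{lemma}\label{lemma:filling}
Let $X$ be an orientable, finite volume hyperbolic $3$--manifold containing an
embedded ball of radius $d$, and let $r<d$. Choose some of the cusps, and on
each chosen cusp a sequence of distinct slopes. For all large $k$, the manifold
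obtained by filling along the $k^{\mathrm{th}}$ slopes is hyperbolic and
contains an embedded ball of radius $r$.
\end{lemma}

We will use slopes of the following kind. Suppose that a link $L$ lies in the
interior of a two-sided surface $S$. Each component has a meridian $\mu$, and a
longitude $\ell$ determined by $S$. The \emph{twisting slopes} are the slopes
$\mu + k \ell$, for $k \in \ZZ$. Filling along them has the same effect as
cutting along $S$ and regluing by powers of the Dehn twists about the components
of $L$. In particular, twisting along curves in the fibers of a surface bundle
gives a bundle with the same fiber, and twisting along curves in
$S \times \{0\} \subset S \times [-1,1]$ gives a manifold homeomorphic to
$S \times [-1,1]$.

\section{An isoperimetric inequality below the volume of a ball}
\label{sec:isoperimetric}

In this section, we prove Theorem \ref{thm:isoperimetric}. The idea is that if
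$\bdy \Omega$ is small, most geodesics of length $R$ that start in $\Omega$ also
end there. In that case $\Omega$ contains most of the volume of some embedded
ball.

Let $\nu$ be the Liouville measure on the unit tangent bundle of $M$,
normalized so that each fiber has area $4\pi$. For a unit vector $w$, let
$\gamma_w$ be the geodesic with initial velocity $w$. Write $V = \vol(\Omega)$
and $A = \area(\bdy \Omega)$.

\begin{lemma}\label{lemma:santalo}
For every $t>0$,
$$ \nu \big\{ w : \gamma_w(0) \in \Omega \text{ and } \gamma_w(t) \in \Omega
\big\} \: \geq \: 4\pi V - \pi t A. $$
\end{lemma}

\begin{proof}
Take $\Omega$ to be closed. Let $E$ be the set of unit vectors based on
$\bdy\Omega$ that make an angle $\vartheta \leq \pi/2$ with the outward normal.
If $\gamma_w(0) \in \Omega$ and $\gamma_w(t) \notin \Omega$, then at the last
time $u \in [0,t]$ when $\gamma_w(u) \in \Omega$, the velocity $\gamma_w'(u)$
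lies in $E$. So $w$ is in the image of the map that sends
$(e,u) \in E \times [0,t]$ to $\gamma_e'(-u)$. The geodesic flow preserves
$\nu$, hence this map has Jacobian $\cos\vartheta$; this is Santal\'o's formula.
The integral of $\cos \vartheta$ over a unit hemisphere is $\pi$. Therefore the
image has measure at most $\pi t A$. The vectors based in $\Omega$ have total
measure $4\pi V$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isoperimetric}]
For each $x \in M$, the exponential map is injective on the open ball of radius
$R$. By Rauch comparison, its Jacobian in polar coordinates is at least
$\sinh^2 t$. Thus
$$ V \: \geq \: \vol\big(\Omega \cap B(x,R)\big) \: \geq \:
\int_0^R \sinh^2 t \int_{|w|=1} \mathbf{1}_\Omega\big(\gamma_w(t)\big) \, dw \, dt, $$
where the inner integral is over the unit sphere of $T_xM$. Integrate over
$x \in \Omega$, and apply Lemma \ref{lemma:santalo}:
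$$ V^2 \: \geq \: \int_0^R (4\pi V - \pi t A) \sinh^2 t \, dt
\: \geq \: v(R) \left( V - \frac{RA}{4} \right). $$
Solving for $A$ gives the theorem.
\end{proof}

\section{Surface bundles with a large ball}\label{sec:bundles}

The goal of this section is to prove the following statement. For $N \geq 3$,
define $d_N>0$ by
$$ \cosh d_N \: = \: \frac{1}{\sin(\pi/N)} .$$
This is the inradius of the regular ideal $N$--gon.

\begin{prop}\label{prop:bundle}
Let $g \geq 2$ and $r < d_{4g-2}$. Then some closed, orientable hyperbolic
surface bundle with fiber of genus $g$ contains an embedded ball of radius $r$.
\end{prop}

We work in the upper half space model, and call the geodesic from $0$ to
$\infty$ the \emph{axis}.

\begin{lemma}\label{lemma:distance}
Let $D \subset \CC \setminus \{0\}$ be a closed round disk that subtends an
angle of at most $2\pi/N$ at the origin. Then the half space bounded by the
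hemisphere over $D$ lies at distance at least $d_N$ from the axis.
\end{lemma}

\begin{proof}
Let $D$ have center $c$ and radius $a$, so that $a \leq |c| \sin(\pi/N)$. The
distance $\delta$ from the hemisphere to the point at height $t$ on the axis
satisfies
$$ \sinh \delta \: = \: \frac{|c|^2 - a^2 + t^2}{2at} \: \geq \:
\frac{\sqrt{|c|^2-a^2}}{a} \: \geq \: \cot(\pi/N) \: = \: \sinh d_N. \qedhere $$
\end{proof}

Our building block is the right-angled ideal antiprism, which appears in
Thurston's study of chain links \cite[Chapter 6]{thurston:notes}. Set
$$ \theta = \pi/N, \qquad \lambda = \frac{1+\sin\theta}{\cos\theta}, \qquad
p_j = e^{2ij\theta}, \qquad q_j = \lambda\, e^{i(2j+1)\theta}
\qquad (j \in \ZZ/N\ZZ). $$
Let $Q$ be the convex hull of the $2N$ ideal points $p_j$ and $q_j$. The
rotations about the axis through multiples of $2\theta$, together with the
reflections in the vertical planes $\arg z = j\theta$, form a dihedral group
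$G$ of symmetries of $Q$.

\begin{lemma}\label{lemma:antiprism}
The faces of $Q$ are a \emph{bottom} $N$--gon with vertices $p_j$, a \emph{top}
$N$--gon with vertices $q_j$, and the \emph{side} triangles $p_j p_{j+1} q_j$
and $q_{j-1} q_j p_j$. All dihedral angles are $\pi/2$. Furthermore, $Q$
contains every point that lies between the planes of the top and bottom faces
and at distance less than $d_N$ from the axis.
\end{lemma}

\begin{proof}
The top and bottom faces lie on the hemispheres over $|z| = \lambda$ and
$|z|=1$. Let $C_j$ be the circle with center $e^{i(2j+1)\theta}/\cos\theta$ and
radius $\tan\theta$. It is inscribed in the sector
$2j\theta \leq \arg z \leq (2j+2)\theta$, and touches the two boundary rays at
$p_j$ and $p_{j+1}$. It crosses the middle ray orthogonally, at the points of
modulus $(1 \pm \sin\theta)/\cos\theta = \lambda^{\pm 1}$. In particular, it
passes through $q_j$. The sector contains no other vertex, so $p_jp_{j+1}q_j$
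is a face. In the same way, $C_j' = \lambda e^{-i\theta} C_j$ passes through
$q_{j-1}$, $q_j$, and $p_j$, and bounds a face. The faces we have listed close
up to form a sphere, so there are no others.

At $p_j$, the circles $C_{j-1}$ and $C_j$ are tangent to the ray from the
origin, while $C_j'$ and the unit circle are orthogonal to this ray. Hence the
four dihedral angles at $p_j$ are right angles. The same argument applies at
$q_j$. The last assertion follows from Lemma \ref{lemma:distance}, since each
of $C_j$ and $C_j'$ subtends an angle of $2\theta$.
\end{proof}

Let $F$ be a closed, orientable surface of genus $g$. Choose a chain of simple
closed curves $c_1, \ldots, c_{2g}$ in $F$: consecutive curves cross once, and
all other pairs are disjoint. Let $\alpha$ be the union of the odd curves, and
$\beta$ the union of the even curves. The graph $\alpha \cup \beta$ has $2g-1$
vertices, each of valence four, and its complement is a single disk. Cutting
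along this graph produces a polygon $\Delta$ with $4(2g-1)$ sides, which come
alternately from $\alpha$ and $\beta$. For the rest of the section, put
$N = 4g-2$, the number of sides of each type.

For $m \geq 1$, let $L_m \subset F \times (\RR/2m\ZZ)$ be the link consisting of
$\alpha \times \{j\}$ for all even integers $j$, and $\beta \times \{j\}$ for
all odd integers $j$. Let $X_m$ be its complement.

\begin{lemma}\label{lemma:stack}
The manifold $X_m$ has a complete hyperbolic metric of finite volume. If
$m \log\lambda \geq d_N$, it contains an embedded ball of radius $d_N$.
\end{lemma}

\begin{proof}
Consider the part of $X_m$ lying in $F \times [0,1]$, and cut it along
$(\alpha \cup \beta) \times [0,1]$. The result is $\Delta \times [0,1]$, with
the closed $\alpha$--sides removed from the bottom and the closed
$\beta$--sides removed from the top. Regard each removed arc as an ideal
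vertex. Then the top and bottom become ideal $N$--gons. For each side $e$ of
$\Delta$, the face $e \times [0,1]$ becomes an ideal triangle, with one edge on
one of the $N$--gons and the opposite vertex on the other. This ideal
polyhedron is combinatorially $Q$, and we give it the geometry of $Q$. The
part of $X_m$ in $F \times [j,j+1]$ is obtained by repeatedly reflecting across
top and bottom faces. So $X_m$ is glued from $2m$ copies of $Q$.

The side triangles of each copy are glued in pairs, and a triangle with an edge
on the top is glued to another such triangle, matching the top edges. The same
holds for the bottom. The group $G$ acts transitively on the triangles of each
type, and the stabilizer of a triangle exchanges the two vertices that it
shares with an $N$--gon. Hence we may realize every side pairing by the
restriction of an element of $G$. Choose a $G$--invariant family of small
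horoballs about the vertices of $Q$. All the face pairings, including the
reflections across top and bottom faces, then match these horoballs.

Every edge class has four members. For an edge $\{x\} \times (j,j+1)$, this is
because $x$ is a vertex of valence four in $\alpha \cup \beta$. An edge in
$F \times \{j\}$ appears twice in the polyhedron above it and twice in the
polyhedron below. So the angle sum about every edge is $2\pi$. The return map
about an edge preserves its ends and the horoballs at those ends, hence is the
identity. Thus the gluing defines a hyperbolic metric. It is complete because
the horospherical cross-sections match.

If we glue only the top and bottom faces, we obtain the union of the images of
$Q$ under reflections in the hemispheres over $|z| = \lambda^k$, modulo the
dilation by $\lambda^{2m}$. The interior of this solid torus embeds in $X_m$.
By Lemma \ref{lemma:antiprism}, it contains an open tube of radius $d_N$ about
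a closed geodesic of length $2m\log\lambda$. If this length is at least $2d_N$,
the open ball of radius $d_N$ about a point of the geodesic is embedded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bundle}]
Choose $m$ with $m \log \lambda \geq d_N$. Every component of $L_m$ lies on a
fiber, so filling $X_m$ along twisting slopes gives a closed bundle with fiber
$F$. By Lemmas \ref{lemma:stack} and \ref{lemma:filling}, sufficiently high
twisting gives a hyperbolic bundle with an embedded ball of radius $r$.
\end{proof}

\section{From surface bundles to Heegaard splittings}\label{sec:capping}

A bundle with fiber of genus $g$ has a Heegaard splitting of genus $2g+1$. So
Proposition \ref{prop:bundle} already shows that \eqref{eq:bcw} is sharp up to
a constant factor. In this section, we save the factor of $2$, following the
method of Brock and Dunfield \cite{brock-dunfield}.

\begin{prop}\label{prop:capping}
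Suppose that a closed, orientable hyperbolic bundle with fiber of genus $g$
contains an embedded ball of radius $d$, and let $r<d$. Then some closed,
orientable hyperbolic $3$--manifold with a genus $g$ Heegaard splitting
contains an embedded ball of radius $r$.
\end{prop}

Let $F$ be the fiber, $\varphi$ the pseudo-Anosov monodromy, and $Z$ the
infinite cyclic cover of the bundle associated to $\pi_1(F)$. The ball lifts to
$Z$. Fix a pants decomposition $P$ of $F$, and set
$P_k^\pm = \varphi^{\pm k}(P)$. Since $\varphi$ has no periodic curves, $P_k^+$
and $P_k^-$ have no curve in common when $k$ is large. For such $k$, Thurston's
hyperbolization theorem for pared manifolds \cite{morgan} provides a
geometrically finite manifold $Z_k$ whose convex core is
$$ C_k \: \cong \: (F \times [0,1]) \, \setminus \,
\big(P_k^- \times \{0\} \, \cup \, P_k^+ \times \{1\}\big). $$
The removed curves are rank one cusps, and $\bdy C_k$ consists of totally
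geodesic thrice-punctured spheres.

We need four standard facts about discrete, faithful representations of
$\pi_1(F)$ into $\mathrm{PSL}_2(\CC)$.
\begin{enumerate}
\item[(a)] If two sequences of measured laminations converge to a pair that
fills $F$, and have bounded length in a sequence of representations, then a
subsequence of the representations converges up to conjugacy. This is
Thurston's double limit theorem \cite{thurston:fiber}.
\item[(b)] The length of a measured lamination is jointly continuous in the
lamination and the representation. A minimal filling lamination has length zero
exactly when it is an ending lamination. See Brock \cite{brock} and Bonahon
\cite{bonahon}.
\item[(c)] A doubly degenerate manifold is determined up to isometry by its
ending laminations \cite{bcm}.
\item[(d)] If an algebraic limit is doubly degenerate without parabolics, then
it is also the geometric limit. This is a consequence of the covering theorem
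\cite{canary, thurston:notes}.
\end{enumerate}

\begin{lemma}\label{lemma:core}
Let $r'<d$. For infinitely many $k$, the interior of $C_k$ contains an embedded
ball of radius $r'$.
\end{lemma}

\begin{proof}
After rescaling by the $k^{\mathrm{th}}$ power of the dilatation, the
multicurves $P_k^\pm$ converge to the two invariant measured laminations of
$\varphi$. These are minimal and filling, and together they fill $F$. Since
$P_k^\pm$ has length zero in $Z_k$, fact (a) gives an algebraically convergent
subsequence. By (b), the two invariant laminations are the ending laminations
of the limit. They are also the ending laminations of $Z$, so the limit is
isometric to $Z$ by (c). By (d), along the subsequence there are basepoints
$x_k$ such that $(Z_k,x_k)$ converges geometrically to $(Z,x)$, where $x$ is
the center of a ball of radius $d$. In particular, the injectivity radius at
$x_k$ is eventually larger than $r'$.

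We claim that the distance from $x_k$ to $\bdy C_k$ tends to infinity. Every
point of a hyperbolic thrice-punctured sphere lies on a peripheral loop of
universally bounded length. So if the claim failed, there would be parabolic
loops of bounded length based at $x_k$, for infinitely many $k$. Their lengths
are also bounded away from zero. Thus they would subconverge to a parabolic
element of $\pi_1(Z)$, and there is no such element.

Finally, fix a closed geodesic in $Z$. The corresponding closed geodesics in
$Z_k$ lie in $C_k$, at bounded distance from $x_k$. Together with the claim,
this shows that $B(x_k,r')$ lies in the interior of $C_k$ for large $k$ in the
subsequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:capping}]
View $F$ as the double of a planar surface $S$ with $g+1$ boundary components,
and let $\tau$ be the reflection that exchanges the two halves. Choose $P$ to
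consist of $\bdy S$, a pants decomposition of $S$, and the mirror image of that
decomposition. Then $\tau$ interchanges the pants of $P$ in pairs. Fix
$r' \in (r,d)$ and a value of $k$ given by Lemma \ref{lemma:core}, and put
$\tau^\pm = \varphi^{\pm k} \tau \varphi^{\mp k}$.

Form a closed, orientable $3$--manifold $Y$ from $F \times [0,1]$ by folding
$F \times \{0\}$ onto itself by $\tau^-$, and $F \times \{1\}$ onto itself by
$\tau^+$. The images of the two ends are two-sided surfaces $S^-$ and $S^+$,
each homeomorphic to $S$. The surface $F \times \{1/2\}$ divides $Y$ into
regular neighborhoods of $S^-$ and $S^+$, which are handlebodies of genus $g$.
Let $L \subset S^- \cup S^+$ be the link that is the image of
$P_k^- \times \{0\} \cup P_k^+ \times \{1\}$.

The complement $Y \setminus L$ is obtained from $C_k$ by gluing the boundary
components in pairs. Any homeomorphism between hyperbolic thrice-punctured
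spheres is isotopic to an isometry, so we may glue by isometries. Choose the
flat annuli that cut off the cusps of $C_k$ so that they all have the same small
circumference. Their boundary horocycles then match under the gluing. Hence
$Y \setminus L$ has a complete hyperbolic metric of finite volume, and it
contains an embedded ball of radius $r'$.

Enlarge $S^\pm$ by a collar so that $L$ lies in their interiors, and identify
the two handlebodies with $S^\pm \times [-1,1]$. Filling $Y \setminus L$ along
twisting slopes turns each of them into another handlebody of genus $g$. Thus
the filled manifold has a genus $g$ Heegaard splitting. For sufficiently high
twisting, Lemma \ref{lemma:filling} shows that it is hyperbolic and contains an
embedded ball of radius $r$.
\end{proof}

\section{Knot complements with a large ball}\label{sec:knots}

This section constructs the examples for Theorem \ref{thm:knots}. We begin by
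recalling the geometry of fully augmented links, which is due to Adams and to
Agol and D.~Thurston. See Purcell \cite[Section 2]{purcell:fal}.

Let $T$ be a simplicial triangulation of $S^2$ in which some edges are colored
red, with exactly one red edge in each triangle. In the dual trivalent graph,
replace each edge dual to a red edge by a pair of parallel strands, with or
without a single crossing between them. The remaining edges join these strands
to form a link $J \subset S^3$. Encircle each pair of strands by a
\emph{crossing circle}, and let $X$ be the complement of $J$ and the crossing
circles.

By the Koebe--Andreev--Thurston theorem, $T$ is the nerve of a packing of the
sphere by round disks, unique up to M\"obius transformations. For each triangle
of $T$, there is a \emph{dual disk} that covers the corresponding interstice
and whose boundary passes through the three points of tangency. The dual disks
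have disjoint interiors. Removing from $\HH^3$ the half spaces bounded by the
disks of the packing and the dual disks leaves a right-angled ideal polyhedron
$Q_T$. For any choice of crossings, $X$ is hyperbolic and is obtained by gluing
two copies of $Q_T$ along their faces.

\begin{prop}\label{prop:knots}
Let $N \geq 3$ and $r<d_N$. Then there is a hyperbolic knot of bridge number at
most $N$ whose complement contains an embedded ball of radius $r$.
\end{prop}

\begin{proof}
Let $T$ have vertices $w_{j,k}$, for $j \in \ZZ/N\ZZ$ and $1 \leq k \leq m$,
together with two poles. Join $w_{j,k}$ to $w_{j+1,k}$ by a red edge. For
$k<m$, join $w_{j,k+1}$ to both $w_{j,k}$ and $w_{j+1,k}$. Join the south pole
to every $w_{j,1}$, and the north pole to every $w_{j,m}$. Each triangle has
exactly one red edge.

The shift $j \mapsto j+1$ is an orientation-preserving automorphism of $T$. By
uniqueness, it is realized by a M\"obius transformation of order $N$ that
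preserves the packing and each of the two polar disks. Normalize so that it is
a rotation about the axis. The polar disks are then centered at $0$ and
$\infty$. Every other disk of the packing, and every dual disk, has $N$ rotated
copies with disjoint interiors. Such a disk therefore misses $0$ and $\infty$,
and subtends an angle of at most $2\pi/N$ at the origin. By Lemma
\ref{lemma:distance}, $Q_T$ contains every point between the two polar planes
at distance less than $d_N$ from the axis.

The disk of $w_{j,k}$ is tangent to an adjacent rotated copy of itself, so it
subtends an angle of exactly $2\pi/N$. In the flat metric $|dz|/|z|$, its area
is thus a positive number depending only on $N$. The annulus between the polar
disks contains $mN$ such disks, and its flat area is $2\pi$ times the
hyperbolic distance between the polar planes. So for large $m$, this distance
exceeds $2d_N$. Then $Q_T$, and hence $X$, contains an embedded ball of radius
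$d_N$.

Next, we choose the crossings so that $J$ is a knot. If $J$ has more than one
component, then because the dual graph is connected, some pair of parallel
strands lies in two different components. Inserting or deleting the crossing in
that pair merges these components. Repeat until one component remains.

Draw the red cycles as circles of latitude. The parallel pairs of strands are
then vertical. An arc of $J$ dual to an edge between the $k^{\mathrm{th}}$ and
$(k+1)^{\mathrm{st}}$ red cycles runs monotonically from a pair at level $k$ to
a pair at level $k+1$. The only local maxima of $J$ occur on the $N$ arcs dual
to the edges at the north pole. Filling the crossing circles along slopes $1/n$
adds full twists to the vertical pairs, and creates no new maxima. The result
is the complement of a knot in $S^3$ of bridge number at most $N$. By Lemma
\ref{lemma:filling}, for large $n$ it is hyperbolic and contains an embedded
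ball of radius $r$.
\end{proof}

\section{Completing the proofs}\label{sec:proofs}

We can now combine the area estimates with the examples.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with part \eqref{i:ball}. Given $r < d_{4g-2}$, choose $d$ strictly
between these numbers. Proposition \ref{prop:bundle} provides a hyperbolic
bundle of fiber genus $g$ with an embedded ball of radius $d$. Proposition
\ref{prop:capping} converts it into a manifold with a genus $g$ Heegaard
splitting and an embedded ball of radius $r$. Hence
$$ \cosh \rho(g) \: \geq \: \frac{1}{\sin\big(\pi/(4g-2)\big)} \: > \:
\frac{4g-2}{\pi}. $$

The upper bound on $\rho(g)$ is inequality \eqref{eq:bcw}, and we recall the
argument from \cite{bcw}. It is shown there that a surface dividing a hyperbolic
ball of radius $r$ into two parts of equal volume has area at least that of an
equatorial disk, namely $2\pi(\cosh r - 1)$. Every sweepout has a surface that
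divides a given embedded ball in this way. Thus Lemma \ref{lemma:width} gives
$2\pi(\cosh r-1) \leq 4\pi(g-1)$, as required.

For part \eqref{i:systole}, put $R = s/2$. Since $M$ is closed and negatively
curved, its injectivity radius is at least $R$ at every point. Volume comparison
gives $\vol(M) \geq v(R)$. So every sweepout associated to the Heegaard surface
$\Sigma$ has a surface that bounds a handlebody $\Omega_t$ of volume exactly
$v(R)/2$. By Theorem \ref{thm:isoperimetric},
$$ \area(\bdy \Omega_t) \: \geq \: \frac{v(R)}{R} \: = \:
2\pi \left( \frac{\sinh s}{s} - 1 \right). $$
The right side is therefore a lower bound for $W(\Sigma)$. Comparing it with
Lemma \ref{lemma:width}, we obtain $\sinh(s)/s - 1 \leq 2g-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
Proposition \ref{prop:knots}, with $N=b$, gives $\rho_K(b) \geq d_b$.
Conversely, a knot of bridge number at most $b$ has tunnel number at most
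$b-1$, so all of its Dehn fillings have Heegaard genus at most $b$. If the knot
is hyperbolic and its complement contains an embedded ball of radius $d$, then
Lemma \ref{lemma:filling} gives $\rho(b) \geq d$. By Theorem
\ref{thm:main}\eqref{i:ball}, it follows that $\cosh d \leq 2b-1$.
\end{proof}

\end{document}
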